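\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newenvironment{pf}{\par\emph{Proof: }}{\hfill$\blacksquare$\par\smallskip}

\title{\Large\bf Polarization over finite groups at a speed\\ independent of the alphabet size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We study Ar\i kan's $2\times2$ transform on channels whose input alphabet is a finite group $G$. If $G$ is a non-abelian simple group, a direct product of such groups, or a symmetric group, we prove that polar codes come within $\eps$ bits of the symmetric capacity at block length $(\log|G|/\eps)^{O(1)}$, with an absolute constant in the exponent. The same holds over $\Z_q$ for every $q$, including $q=2^r$, once each layer of the transform is given a suitable multiplier. For an arbitrary finite group, without multipliers, the exponent is $O((1+\log a)^2)$, where $a$ measures the part of $G$ outside a semisimple section. In all cases the error probability of successive cancellation is at most $2^{-N^\beta}$, for any fixed $\beta<1/2$. The main step is an entropy inequality with constants independent of the group: a channel that barely moves under two steps of the transform is close to a channel that reveals a coset of a normal subgroup.
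\end{abstract}

\section{Introduction}
Ar\i kan's transform \cite{ari09} turns copies of a binary channel into virtual channels that are almost all nearly perfect or nearly useless. The same dichotomy holds modulo a prime \cite{sas09}. For other alphabets there are intermediate limits. Park and Barg \cite{pb} showed that addition modulo $2^r$ produces $r+1$ of them, arranged in a chain, and that codes built on these limits achieve the symmetric capacity. Sahebi and Pradhan \cite{sah} treated abelian groups, and Nasser and Telatar \cite{nt} treated groups and quasigroups. Over a group, each limiting channel reveals the coset of its input modulo a normal subgroup.

These theorems do not say how long the code must be. For binary inputs a gap $\eps$ to capacity is reached at length $O(\eps^{-\mu})$ \cite{gx,hau}; the best $\mu$ is called the scaling exponent. Polynomial bounds are also known modulo a prime $q$ \cite{gv,gb,bgn}, but their exponents grow with $q$. In \cite{gv} the exponent is polynomial in $q$. The converse to the coding theorem, on the other hand, only forces lengths of order $(\log q/\eps)^2$. This leaves the question whether a $2\times2$ transform acting on whole symbols can work at length polynomial in $\log q$ and $1/\eps$.

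In this paper we show that it can, in two ways. The first is to use a group that is far from abelian. Let $a(G)$ be the least value of $|G|/|F/R|$ over normal subgroups $R\le F$ of $G$ such that $F/R$ is a direct product of non-abelian simple groups. The empty product is allowed, so $a(G)\le|G|$. We prove that the unmodified transform reaches the gap $\eps$ at length
\[
(2\log|G|/\eps)^{O((1+\log a(G))^2)} .
\]
For non-abelian simple groups, their products, and symmetric groups, the exponent is an absolute constant. The second way keeps the alphabet $\Z_q$ and replaces $u_1+u_2$ by $u_1+\theta u_2$, with one unit $\theta$ for each layer. The length is then $(2\log q/\eps)^{O(1)}$ for every $q$. For $q=2^r$ the limiting channels are still the $r+1$ configurations of \cite{pb}.

Non-commutativity helps for a simple reason. After two steps, the input of the worst virtual channel has the form $X_1gX_3^{-1}$, where $g$ is made of other code symbols and is uniformly distributed. The transform thus supplies its own random conjugation, and in a simple group conjugates of a set multiply as fast as counting allows. This is the conjecture of Liebeck, Nikolov and Shalev \cite{lns}, proved by Gill, Lifshitz, Pyber and Szab\'o \cite{glps} and Lifshitz \cite{lif}. Our results on $\Z_q$, and the bound $O(\log^2|G|)$ on the exponent for all groups, do not use it.

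The closest earlier result is the entropy inequality of Guruswami and Velingker \cite{gv} for $\Z_p$, whose constant depends on $p$. Entropy growth under convolution is also the tool in \cite{sri}, for compact groups. Multipliers in the kernel were considered in \cite{sas09,alm}. Our proof borrows from additive combinatorics: the entropic Ruzsa distance \cite{tao10}, the passage from entropy to sets in \cite{gmt}, the fibring inequality of \cite{ggmt}, the counting of popular quotients in \cite{tao08}, and averaging over dilations as in \cite{bkt}. Theorem~\ref{thm:struct} can be viewed as a Freiman--Ruzsa theorem for distributions that are nearly invariant under conjugation; for subgroups, compare \cite{bl}.

An exponent independent of $q$ can also be had by giving up the symbolwise $2\times2$ transform. One may code the digits of a symbol separately, or use large random kernels over a field, which bring the exponent arbitrarily close to $2$ \cite{wd}. Our exponent is a large constant and does not compete with $2$. The point is that the basic transform itself need not slow down as the alphabet grows.

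The next section states and proves the polarization theorem, describes the codes, and bounds the error probability. Examples follow in Sect.~\ref{sect:ex}.

\section{Polarization over a finite group}
Let $G$ be a finite group with $|G|\ge2$ and put $L=\log|G|$. Logarithms are binary. Fix a group $\Gamma$ of automorphisms of $G$. Two settings concern us:
\begin{itemize}
\item \emph{plain}: $G$ is arbitrary and $\Gamma$ is trivial;
\item \emph{scaled}: $G=\Z_q$ and $\Gamma$ consists of the multiplications by units.
\end{itemize}
Let $W:G\to\cY$ be a discrete memoryless channel with uniform input $X$ and output $Y$. Put $H(W)=H(X|Y)$, so that the symmetric capacity is $I(W)=L-H(W)$. Given $\theta\in\Gamma$ and independent uniform $U_1,U_2$, send
\[
X_1=U_1\theta(U_2),\qquad X_2=U_2
\]
over two copies of $W$. This defines the channels
\[
W^-:U_1\to(Y_1,Y_2),\qquad W^+:U_2\to(Y_1,Y_2,U_1),
\]
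and $H(W^-)+H(W^+)=2H(W)$.

Apply the transform $n$ times, with $\theta_s$ in layer $s$. As in \cite{ari09}, this gives a bijection $u_1^N\mapsto x_1^N$, $N=2^n$, whose virtual channels $U_j\to(Y_1^N,U_1^{j-1})$ are the channels $W^{b_1\dots b_n}$, $b_s\in\{+,-\}$. We write $W_n$ for the channel obtained from independent uniform signs $b_s$ and independent uniform $\theta_s\in\Gamma$.

\subsection{Notation}
Let $\cM$ be the set of $\Gamma$-invariant normal subgroups of $G$. For $M\in\cM$ and any pair $(X,Y)$ with $X\in G$, not necessarily uniform, write $\bar X=X\bmod M$ and
\[
h_M=H(\bar X|Y),\qquad i_M=\log|M|-H(X|\bar X,Y).
\]
Both quantities are nonnegative, and
\begin{equation}\label{eq:hi}
H(X|Y)=\log|M|+h_M-i_M .
\end{equation}
They vanish together exactly when $Y$ reveals the coset of $X$ and $X$ is conditionally uniform on it. We write $h_M(W)$ for a channel and $h_M(X)$ when $Y$ is absent, and likewise for $i_M$. The distance of $W$ from the extremal channels is measured by
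\[
\psi_M(W)=\sqrt{h_M(W)}+\sqrt{i_M(W)},\quad \Psi(W)=\min_{M\in\cM}\psi_M(W).
\]

The Ruzsa distance between two distributions on $G$ is
\[
d(X,X')=H(XX'^{-1})-\tfrac12H(X)-\tfrac12H(X'),
\]
computed with $X$ and $X'$ independent. It is symmetric and nonnegative, and it does not change if either argument is multiplied on the left by a constant. If $V_2$ is independent of the pair $(V_1,V_3)$, then
\begin{equation}\label{eq:tri}
H(V_1V_3^{-1})+H(V_2)\le H(V_1V_2^{-1},\,V_2V_3^{-1}).
\end{equation}
Indeed, the pair on the right determines $V_1V_3^{-1}$, and its entropy given $(V_1,V_3)$ is $H(V_2)$. In particular $d$ satisfies the triangle inequality. A set used as an argument of $d$ stands for the uniform distribution on it. For $M\in\cM$,
\begin{align}
d(X,M)&=h_M(X)+\tfrac12\big(\log|M|-H(X)\big)\nonumber\\
&=\tfrac12\big(h_M(X)+i_M(X)\big).\label{eq:dM}
\end{align}

Let $\Lambda$ be the group of maps $\lambda(x)=\theta(x)g$, where $\theta\in\Gamma$ and $g\in G$. We have $d(\lambda X,\lambda X')=d(X,X')$ and $d(\lambda X,M)=d(X,M)$. Put
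\[
k(X)=\max_{\lambda\in\Lambda}d(X,\lambda X).
\]
Define $\kappa=\kappa(G,\Gamma)$ as the least number $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
\min_{M\in\cM}d(X,M)\le\kappa\,k(X)\quad\text{for all $X$ on $G$.}
\end{equation}
Finally, let $X_y$ have the law of $X$ given $Y=y$, and put
\begin{align*}
D(X|Y)&=\E\,d(X_y,\lambda X_{y'})\\
&=\E_\lambda H\big(X(\lambda X')^{-1}\big|Y,Y'\big)-H(X|Y).
\end{align*}
Here $y,y'$ are independent values of $Y$, $\lambda$ is uniform on $\Lambda$, and $(X',Y')$ is an independent copy of $(X,Y)$. Constants in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Channel polarization}
The first theorem is the entropy inequality on which everything rests. The second converts it into a speed of polarization.

\begin{theorem}\label{thm:struct}
There is an absolute constant $C$ such that

(a) in the plain setting, $\kappa\le C(1+\log a(G))$;

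(b) in the scaled setting, $\kappa\le C$ for every $q$.
\end{theorem}

\begin{theorem}\label{thm:speed}
For every channel $W$ and every $s\ge0$,
\[
\E\,\Psi(W_{2s})\le\sqrt L\,\exp\big(-10^{-4}s/\kappa^2\big).
\]
\end{theorem}

Thus, outside a fraction of the virtual channels that is polynomially small in $N$, each one is polynomially close to revealing a coset of some $M\in\cM$. Theorem~\ref{thm:struct} is proved in Sect.~\ref{sect:proof}. Here we prove Theorem~\ref{thm:speed}, starting with a version of \eqref{eq:kappa} in which one subgroup serves all the outputs.

\begin{lemma}\label{lem:cond}
For every pair $(X,Y)$ there is $M\in\cM$ with $h_M+i_M\le6\kappa D(X|Y)$.
\end{lemma}
\begin{pf}
Write $D=D(X|Y)$. Choose $y'$ such that $V=X_{y'}$ satisfies $\E_{y,\lambda}d(X_y,\lambda V)\le D$. For any $\lambda_0\in\Lambda$,
\begin{align*}
d(V,\lambda_0V)&\le d(V,\lambda X_y)+d(\lambda X_y,\lambda_0V)\\
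&=d(X_y,\lambda^{-1}V)+d(X_y,\lambda^{-1}\lambda_0V).
\end{align*}
Averaging over $y$ and $\lambda$ gives $k(V)\le2D$. So $d(V,M)\le2\kappa D$ for some $M\in\cM$. Now average the inequality $d(X_y,M)\le d(X_y,\lambda V)+d(V,M)$. By \eqref{eq:dM} we get $\frac12(h_M+i_M)\le(1+2\kappa)D\le3\kappa D$.
\end{pf}

\begin{proposition}\label{prop:two}
For every channel $W$,
\[
\E_{\theta_1,\theta_2}H(W^{--})-H(W)\ge\frac{\Psi(W)^2}{12\kappa}.
\]
\end{proposition}
\begin{pf}
In terms of the inputs of four independent copies of $W$, the input of $W^{--}$ is
\[
X_1\,g\,\theta_2(X_3)^{-1},\qquad g=\theta_1(X_2)^{-1}\theta_2\theta_1(X_4).
\]
The element $g$ is uniform and independent of $(X_1,Y_1,X_3,Y_3)$. Revealing $X_2$ and $X_4$ can only lower the conditional entropy. After averaging over $\theta_2$, the map $x\mapsto\theta_2(x)g^{-1}$ is uniform on $\Lambda$. Hence the left side of the claim is at least $D(X|Y)$. By Lemma~\ref{lem:cond}, for some $M$ we have $\Psi^2\le2(h_M+i_M)\le12\kappa D(X|Y)$.
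\end{pf}

\emph{Proof of Theorem~\ref{thm:speed}:} Fix $M\in\cM$. The kernel induces a bijection of $(G/M)^2$, so
\begin{align*}
h_M(W^-)+h_M(W^+)&\le H(\bar U_1,\bar U_2|Y_1,Y_2)\\
&=2h_M(W).
\end{align*}
Thus $h_M(W_n)$ is a supermartingale. Since $H(W_n)$ is a martingale, \eqref{eq:hi} shows that $i_M(W_n)$ is a supermartingale too.

If $t$ is a number and $t'\ge0$ is random with $\E t'\le t$, then by the Cauchy--Schwarz inequality
\begin{align}
(\E|t'-t|)^2&\le\E(\sqrt{t'}+\sqrt t)^2\;\E(\sqrt{t'}-\sqrt t)^2\nonumber\\
&\le8t^{3/2}\big(\sqrt t-\E\sqrt{t'}\big).\label{eq:sqrt}
\end{align}
Take $M$ with $\psi_M(W)=\Psi(W)=\psi$, and let primes denote values at $W_2$. The difference $H'-H$ has mean zero, and the signs $--$ occur with probability $1/4$. By \eqref{eq:hi} and Proposition~\ref{prop:two},
\[
\E|h_M'-h_M|+\E|i_M'-i_M|\ge2\,\E(H'-H)_+\ge\frac{\psi^2}{24\kappa}.
\]
Square this and apply \eqref{eq:sqrt} to $h_M$ and to $i_M$, both of which are at most $\psi^2$:
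\[
\frac{\psi^4}{576\kappa^2}\le16\psi^3\big(\psi-\E\psi_M(W_2)\big).
\]
Hence $\E\Psi(W_2)\le(1-10^{-4}\kappa^{-2})\Psi(W)$. This includes the case $\psi=0$, where both supermartingales stay at zero. Iterate, and note that $\Psi(W)\le\psi_G(W)\le\sqrt L$. \hfill$\blacksquare$

\subsection{Transmission with polar codes}\label{sect:code}
Fix $\theta_1,\dots,\theta_n$ and assign a subgroup $M_j\in\cM$ to each index $j\le N$. Choose coset representatives for $M_j$ and write $u_j=t_jf_j$, where $t_j$ is a representative and $f_j\in M_j$. The message is $(t_1,\dots,t_N)$. The elements $f_j$ are frozen and known to the decoder. The rate is $N^{-1}\sum_j\log|G/M_j|$ bits per symbol.

The decoder proceeds in the order $j=1,\dots,N$. It finds the most likely coset of $M_j$ for the $j$th virtual channel, given $y_1^N$ and its earlier decisions, and uses $f_j$ to form $\hat u_j$. Encoding takes $O(N\log N)$ group operations, and decoding takes $O(|G|^2N\log N)$ arithmetic operations.

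Let $P_M(W)$ be the least probability of error in guessing $X\bmod M$ from $Y$. If the $f_j$ and the message are uniform, then so is $u_1^N$. Considering the first wrong decision, we find that the block error probability is at most
\begin{equation}\label{eq:union}
\sum_{j=1}^N P_{M_j}\big(W_N^{(j)}\big),
\end{equation}
where $W_N^{(j)}$ is the $j$th virtual channel. Some fixed choice of the $f_j$ does at least as well, on average over the messages.

\subsection{Proof of Theorem~\ref{thm:struct}}\label{sect:proof}
Throughout this section $k=k(X)$ and $H=H(X)$. Small values of $k$ are covered by the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:small}
There is an absolute constant $k_0>0$ such that, for any $G$ and $\Gamma$, if $k\le k_0$ then $d(X,M)\le k$ for some $M\in\cM$.
\end{lemma}

Consequently, to prove $\kappa=O(1+\ell)$ it suffices to find, for every $X$, a subgroup $M\in\cM$ with $d(X,M)=O(k+1+\ell)$.

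\smallskip
\subsubsection{From entropy to sets}
The next lemma adapts an argument of \cite{gmt}.

\begin{lemma}\label{lem:set}
Put $K=2^{7k+2}$. There is a set $S\subseteq G$ with
\[
\big|\log|S|-H\big|\le2k+2,\qquad d(X,S)\le3k+1,
\]
and $|S(\lambda S)^{-1}|\le K|S|$ for all $\lambda\in\Lambda$.
\end{lemma}
\begin{pf}
Let $X'$ be an independent copy of $X$. Let $f(x)$ be the divergence of the law of $xX'^{-1}$ from the law of $XX'^{-1}$. Then $\E f(X)=d(X,X)\le k$. Put $S=\{x:f(x)\le2k\}$, so that $p=\Pr(X\in S)\ge1/2$. For any $Z$ with values in $S$ and independent of $X'$,
\begin{equation}\label{eq:ZX}
H(ZX'^{-1})-H=I(Z;ZX'^{-1})\le\E f(Z)\le2k .
\end{equation}
Taking $Z$ uniform gives $\log|S|\le H+2k$.

For the lower bound on $|S|$, let $H_0$ be the entropy of $X$ given $X\notin S$ (zero if $p=1$). Conditioning on whether $X\in S$ gives
\begin{align*}
H+k&\ge H(XX'^{-1})\ge pH+(1-p)H_0,\\
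H&\le1+p\log|S|+(1-p)H_0 .
\end{align*}
Hence $\log|S|\ge H-(k+1)/p\ge H-2k-2$. Together with \eqref{eq:ZX} this gives $d(X,S)\le3k+1$.

Now choose dependent variables $Z,Z'\in S$ such that $Z(\lambda Z')^{-1}$ is uniform on $S(\lambda S)^{-1}$. Let $X$ and $X'$ be independent of them. Two applications of \eqref{eq:tri} give
\begin{align*}
H\big(Z(\lambda Z')^{-1}\big)\le{}&H(ZX^{-1})+H\big(X(\lambda X')^{-1}\big)\\
&+H\big((\lambda X')(\lambda Z')^{-1}\big)-2H .
\end{align*}
The last entropy equals $H(Z'X'^{-1})$. By \eqref{eq:ZX} the right side is at most $H+5k\le\log(K|S|)$.
\end{pf}

\subsubsection{Simple groups}
We use two published results, both of which depend on the classification of finite simple groups.
\begin{itemize}
\item[(F1)] \cite{glps,lif} There is an absolute constant $C_0$ such that, for every non-abelian finite simple group $G$ and every $P\subseteq G$ with $|P|\ge2$, the group $G$ is a product of at most $C_0\log|G|/\log|P|$ conjugates of $P$.
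\item[(F2)] \cite{ag} Every finite simple group is generated by two elements.
\end{itemize}

\begin{lemma}\label{lem:simple}
If $G$ is non-abelian and simple and $\Gamma$ is trivial, then $\kappa=O(1)$.
\end{lemma}
\begin{pf}
Take $S$ and $K$ from Lemma~\ref{lem:set}, so that $|SgS^{-1}|\le K|S|$ for all $g\in G$. Put $\sigma=\log|S|$. We have $d(X,\{1\})=H/2$ and $d(X,G)=(L-H)/2$. It therefore suffices to prove $\min(\sigma,L-\sigma)=O(\log K)$, and we may assume $|S|\ge4K^2$.

Let $r(t)$ count the pairs $(x,y)\in S^2$ with $x^{-1}y=t$. The equation $x^{-1}y=x'^{-1}y'$ is equivalent to $x'x^{-1}=y'y^{-1}$. By the Cauchy--Schwarz inequality,
\[
\sum_t r(t)^2\ge|S|^4/|SS^{-1}|\ge|S|^3/K .
\]
Let $P=\{t:r(t)\ge|S|/(2K)\}$. Elements outside $P$ contribute at most $|S|^3/(2K)$ to the sum, and $r(t)\le|S|$. Hence $|P|\ge|S|/(2K)\ge|S|^{1/2}\ge2$.

By (F1) there are $m\le2C_0L/\sigma$ and elements $c_0,\dots,c_m$ with $G=c_0Pc_1P\cdots Pc_m$. For each $g\in G$ fix one expression $g=c_0t_1c_1\cdots t_mc_m$ with $t_i\in P$. Each choice of representations $t_i=x_i^{-1}y_i$ with $x_i,y_i\in S$ gives a tuple
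\[
\big(x_1,\ y_1c_1x_2^{-1},\ \dots,\ y_{m-1}c_{m-1}x_m^{-1},\ y_m\big).
\]
This tuple determines $g$, hence the $t_i$, hence $x_1,y_1,x_2,\dots$ in turn. Counting tuples, we obtain
\[
|G|\,\big(|S|/(2K)\big)^m\le|S|^2(K|S|)^{m-1}.
\]
So $L-\sigma\le m\log(2K^2)$, and $\sigma(L-\sigma)\le2C_0L\log(2K^2)$. One of the two factors on the left is at least $L/2$, so the other is $O(\log K)$.
\end{pf}

\subsubsection{Prime powers}
\begin{lemma}\label{lem:pp}
In the scaled setting with $q=p^r$, $\kappa=O(1)$.
\end{lemma}
\begin{pf}
Now Lemma~\ref{lem:set} gives $|S-\theta S|\le K|S|$ for every unit $\theta$. So the equation $x-x'=\theta(y-y')$ has at least $|S|^3/K$ solutions in $S^4$.

The orbits of $\Gamma$ are the sets $O_j$ of elements of order $p^j$, $0\le j\le r$. Let $\pi_j$ be the fraction of pairs in $S^2$ whose difference lies in $O_j$. Put $v_j=|S|/|O_j|$ and $w_j=\pi_j^2v_j$. Averaging the number of solutions over $\theta$ gives $\sum_jw_j\ge1/K$.

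Since $\pi_j\le\min(1,1/v_j)$, we have $w_j\le\min(v_j,1/v_j)$. Also $v_{j+1}\le v_j/2$ for $j\ge1$. Therefore
\[
\sum_j\sqrt{w_j}\le1+\frac2{1-2^{-1/2}}<8,
\]
and some $j$ has $w_j\ge1/(64K^2)$.

Let $M$ be the subgroup of order $p^j$, so that $|M|\le2|O_j|$. Some coset of $M$ contains a subset $S_0\subseteq S$ with $|S_0|\ge\pi_j|S|$. If $S$ meets $e$ cosets of $M$, then $e|S_0|\le|S-S_0|\le K|S|$, so $e\le K/\pi_j$. By \eqref{eq:dM},
\[
d(S,M)\le\log\frac K{\pi_j}+\frac12\log\frac2{v_j}\le2\log K+4 .
\]
Hence $d(X,M)\le d(X,S)+d(S,M)=O(k+1)$.
\end{pf}

\subsubsection{Direct products}
Suppose that $G=\prod_jG_j$ and $\Gamma=\prod_j\Gamma_j$. Write $X=(X_j)$, let $X_A$ be the part of $X$ indexed by a set $A$, and let $X_{<j}$ be the part preceding $j$. Errors must now be summed over many factors, which is why we need the bounds for the factors without an additive constant.

\begin{lemma}\label{lem:fib}
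Suppose that $\kappa(G_j,\Gamma_j)=O(1)$ uniformly in $j$. For any ordering of the factors there are $\Gamma_j$-invariant normal subgroups $M_j\le G_j$ such that
\[
\sum_j\big(h_{M_j}+i_{M_j}\big)=O(k),
\]
where the $j$th term is computed for the pair $(X_j,X_{<j})$.
\end{lemma}
\begin{pf}
Let $X'$ be an independent copy of $X$ and put $Z=X(\lambda X')^{-1}$. Since $Z_{<j}$ is a function of $(X_{<j},X'_{<j})$,
\[
H(Z)\ge\sum_jH(Z_j|X_{<j},X'_{<j}).
\]
Subtract $H=\sum_jH(X_j|X_{<j})$ and average over $\lambda$. This gives $k\ge\sum_jD(X_j|X_{<j})$. Apply Lemma~\ref{lem:cond} to each term.
\end{pf}

Lemma~\ref{lem:fib} controls each coordinate only conditionally on the earlier ones. The next lemma is used to remove the conditioning.

\begin{lemma}\label{lem:comm}
Let $A,B$ partition the index set. Let $\alpha(x)=g^{-1}\theta(x)g$, with $g\in G$ and $\theta\in\Gamma$, leave all coordinates in $B$ unchanged. Then
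\[
H\big(X\alpha(X)^{-1}\big)\le H(X_A|X_B)+2k .
\]
\end{lemma}
\begin{pf}
Let $X'$ be an independent copy of $X$. By \eqref{eq:tri},
\[
H\big(X\alpha(X)^{-1}\big)+H\le H\big(XX'^{-1},\,X'\alpha(X)^{-1}\big).
\]
Each of the two variables on the right has entropy at most $H+k$. Their $B$-parts are inverse to each other, so their mutual information is at least $H(X_BX_B'^{-1})\ge H(X_B)$. The right side is thus at most $2H+2k-H(X_B)$.
\end{pf}

\begin{lemma}\label{lem:semi}
If $G$ is a direct product of non-abelian simple groups $G_j$ and $\Gamma$ is trivial, then $d(X,G_B)=O(k)$ for some subproduct $G_B=\prod_{j\in B}G_j$.
\end{lemma}
\begin{pf}
Apply Lemmas~\ref{lem:simple} and~\ref{lem:fib}. Let $B$ be the set of $j$ with $M_j=G_j$, and let $A$ be its complement. With $\eta_j=H(X_j|X_{<j})$, the conclusion of Lemma~\ref{lem:fib} reads
\[
\sum_{j\in A}\eta_j+\sum_{j\in B}(\log|G_j|-\eta_j)=O(k).
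\]
Since $H(X_B)\ge\sum_{j\in B}\eta_j$ and $H=\sum_j\eta_j$, it follows that
\[
\log|G_B|\le H+O(k),\qquad H(X_A|X_B)=O(k).
\]

By (F2), choose $b,b'\in G_A$ whose $j$th coordinates generate $G_j$ for every $j\in A$. Lemma~\ref{lem:comm}, applied to conjugation by $b$ and by $b'$, shows that $XbX^{-1}$ and $Xb'X^{-1}$ have entropy $O(k)$. These two elements determine $X_A$, because each $G_j$ has trivial center. So $h_{G_B}(X)=H(X_A)=O(k)$, and \eqref{eq:dM} completes the proof.
\end{pf}

\subsubsection{Proof of part (b)}
Write $\Z_q$ as the product of its prime power components. The group $\Gamma$ splits accordingly. We claim that every partition $A,B$ of the components satisfies
\begin{equation}\label{eq:cut}
I(X_A;X_B)\le2k .
\end{equation}
By symmetry we may assume that all primes in $A$ are odd. Apply Lemma~\ref{lem:comm} with $\alpha$ equal to $-1$ on $A$ and $1$ on $B$. Then $X-\alpha(X)=(2X_A,0)$ has entropy $H(X_A)$, and \eqref{eq:cut} follows.

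Fix an order of the components. Let $A_j$ and $B_j$ be the parts of $A$ and $B$ that precede $j$, and put
\[
T(A,B)=\sum_{j\in A}I(X_j;X_{A_j}|X_B).
\]
The chain rule gives $I(X_A;X_B)=\sum_{j\in A}I(X_j;X_B|X_{A_j})$. Therefore
\begin{align*}
T(A,B)-I(X_A;X_B)&=\sum_{j\in A}\big[H(X_j|X_B)-H(X_j|X_{A_j})\big]\\
&\le\sum_{j\in A}\big[H(X_j|X_{B_j})-H(X_j|X_{A_j})\big].
\end{align*}
For a uniformly random partition the last sum has mean zero. So we can fix a partition with $T(A,B)+T(B,A)\le4k$.

Apply Lemmas~\ref{lem:pp} and~\ref{lem:fib} with $B$ listed before $A$, and keep the terms $j\in A$. We obtain $M_A=\prod_{j\in A}M_j$ such that, with $\bar X_j=X_j\bmod M_j$,
\begin{gather*}
\sum_{j\in A}H(\bar X_j|X_B,X_{A_j})=O(k),\\
\log|M_A|\le H(X_A|X_B)+O(k).
\end{gather*}
The second bound comes from \eqref{eq:hi}. The first one gives
\begin{align*}
H(\bar X_A)&\le I(X_A;X_B)+\sum_{j\in A}H(\bar X_j|X_B)\\
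&\le2k+T(A,B)+O(k)=O(k).
\end{align*}
Exchanging $A$ and $B$ yields a subgroup $M_B$ with the same properties. For $M=M_A\times M_B$ we have $h_M(X)=O(k)$ and
\[
\log|M|\le H(X_A|X_B)+H(X_B|X_A)+O(k)\le H+O(k).
\]
By \eqref{eq:dM}, $d(X,M)=O(k)$. \hfill$\blacksquare$

\smallskip
\subsubsection{Proof of part (a)}
Let $R\le F$ attain the minimum in the definition of $a(G)$, and put $\ell=\log a(G)$. We find $M$ with $d(X,M)=O(k+\ell)$.

Reduction modulo $R$ lowers an entropy by at most $\log|R|\le\ell$. So it raises $k$ by at most $\ell$. By \eqref{eq:dM}, it lowers $d(X,M)$ by at most $\ell$ for any $M\supseteq R$. We may therefore assume that $R$ is trivial, so that $F=\prod_jF_j$ with non-abelian simple factors, and $\log|G/F|\le\ell$.

Let $X_c$ be $X$ conditioned on lying in the coset $c$ of $F$, and let $X'$ be an independent copy of $X$. On average over $c$, we have $H(X_cX'^{-1})\le H+k$ and $H(X_c)\ge H-\ell$. So $d(X_c,X)\le k+\ell$ for some $c$. Translating $X_c$ on the left gives a variable $V$ on $F$ with $d(V,X)\le k+\ell$. By the triangle inequality, $d(V,Vg)\le3(k+\ell)$ for all $g\in G$. Lemma~\ref{lem:semi}, applied in $F$, now gives a subproduct $F_B$ with
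\[
d(X,F_B)=O(k+\ell).
\]

It remains to make this subgroup normal in $G$. Conjugation by $g\in G$ permutes the factors $F_j$; let $B^g$ be the image of $B$. For a set $J$ of indices put $\omega(J)=\log|F_J|$. Then $d(F_J,F_{J'})=\frac12\omega(J\triangle J')$, and so
\[
\tfrac12\omega(B\triangle B^g)=d(F_B,F_Bg)\le2d(X,F_B)+k .
\]
Let $B^*$ be the union of the $G$-orbits in which $B$ has density above $1/2$. Consider an orbit in which $B$ has density $x$. For uniform $g$, the mean density of $B\triangle B^g$ there is $2x(1-x)$. This is at least $\min(x,1-x)$, the density of $B\triangle B^*$. The factors in one orbit have equal orders, so $\omega(B\triangle B^*)=O(k+\ell)$. The subgroup $M=F_{B^*}$ is normal in $G$, and $d(X,M)=O(k+\ell)$. \hfill$\blacksquare$

\subsection{Block length and error probability of decoding}
\begin{theorem}\label{thm:code}
For each $\beta\in(0,1/2)$ there is a constant $A_\beta$, depending only on $\beta$, with the following property. Let $W$ be a channel with input alphabet $G$, let $0<\eps<1$, and let
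\[
N=2^n\ge(2L/\eps)^{A_\beta\kappa^2}.
\]
Then some code of Sect.~\ref{sect:code} of length $N$ has rate at least $I(W)-\eps$ and block error probability at most $2^{-N^\beta}$. In the plain setting all $\theta_s$ are the identity.
\end{theorem}

Together with Theorem~\ref{thm:struct}, this gives the lengths announced in the Introduction. The proof follows the bootstrapping idea of \cite{at}. The usual bounds on Bhattacharyya parameters involve factors of $|G|$, so we use a different parameter. For $M\in\cM$ with $M\ne G$, put
\[
z_M(W)=\inf_\phi\ \E\max_{x\ne\bar X}\frac{\phi(x,Y)}{\phi(\bar X,Y)},
\]
where $\phi$ ranges over positive functions on $(G/M)\times\cY$.

\begin{lemma}\label{lem:z}
We have $P_M\le z_M\le2\sqrt{h_M}$. For every $\theta\in\Gamma$, with $z=z_M(W)$,
\[
z_M(W^+)\le z^2,\qquad z_M(W^-)\le2z+z^2 .
\]
\end{lemma}
\begin{pf}
A decoder that maximizes $\phi$ errs only when the ratio is at least $1$. Hence $P_M\le z_M$. Next let $\phi$ equal $1$ at the most likely coset and $t\le1$ elsewhere. This gives $z_M\le t+P_M/t$, so $z_M\le2\sqrt{P_M}$. Moreover $P_M\le h_M$, because every distribution satisfies $1-\max p\le-\log\max p\le H(p)$.

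Fix $\phi$, and let $Q_1,Q_2$ be the maximal ratios in two independent uses of $W$. For cosets $u,v$ put
\[
\Phi(u,v)=\phi(u\theta(v),y_1)\,\phi(v,y_2).
\]
For $W^+$ use the function $v\mapsto\Phi(\bar U_1,v)$. A wrong $v$ makes both channel inputs wrong, so the ratio is at most $Q_1Q_2$. For $W^-$ use $u\mapsto\max_v\Phi(u,v)$. Its value at the true coset is at least $\Phi(\bar U_1,\bar U_2)$. A wrong $u$ makes at least one input wrong, whatever $v$ is, so the ratio is at most $Q_1+Q_2+Q_1Q_2$. Take expectations.
\end{pf}

\emph{Proof of Theorem~\ref{thm:code}:} In this proof implied constants may depend on $\beta$. Fix $\gamma$ with $\max(\beta,1/4)<\gamma<1/2$. In a sequence of uniform signs, let $p_s$ be the number of plus signs among the first $s$. Call the sequence \emph{regular} if $p_s\ge\gamma s$ for all $s\ge m$. By Hoeffding's inequality we can choose $m=O(\log(2L/\eps))$ such that a sequence fails to be regular with probability at most $\eps/(3L)$, and such that $\delta=2^{-2m-14}$ satisfies $\delta^2\le\eps/3$.

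By Theorem~\ref{thm:speed} and Markov's inequality, there are an even number $n_0=O(\kappa^2\log(2L/\eps))$ and fixed $\theta_1,\dots,\theta_{n_0}$ for which
\[
\Pr\big(\Psi(W_{n_0})>\delta\big)\le\eps/(3L).
\]
Choose the remaining $\theta_s$ arbitrarily.

An index $j\le N$ corresponds to $n$ signs. Let $W'$ be the channel given by the first $n_0$ of them. If $\Psi(W')\le\delta$ and the remaining signs are regular, let $M_j$ be a subgroup with $\psi_{M_j}(W')\le\delta$. Otherwise put $M_j=G$. In the first case \eqref{eq:hi} gives $\log|G/M_j|\ge I(W')-\delta^2$. Since $I(W')$ has mean $I(W)$ and is at most $L$, the rate is at least $I(W)-\delta^2-2\eps/3\ge I(W)-\eps$.

Consider an index with $M=M_j\ne G$. Let $t_s=-\log z_M$ after $s$ of the remaining steps. By Lemma~\ref{lem:z}, $t_0\ge2m+13$. A plus step at least doubles $t_s$, and a minus step lowers it by at most $2$ as long as $t_s\ge0$. Regularity gives $\sum_i2^{-p_i}\le m+6$. By induction on $s$,
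\[
t_s\ge2^{p_s}\Big(t_0-2\sum_{i\le s}2^{-p_i}\Big)\ge2^{p_s}.
\]
Put $\beta'=(\beta+\gamma)/2$. If $A_\beta$ is large enough, then $n-n_0\ge m$ and $\gamma(n-n_0)\ge\beta'n$. Thus every term in \eqref{eq:union} is at most $2^{-N^{\beta'}}$. Enlarging $A_\beta$ once more makes $N2^{-N^{\beta'}}\le2^{-N^\beta}$. \hfill$\blacksquare$

\section{Examples}\label{sect:ex}
\emph{The alphabet $q=2^r$.} The subgroups of $\Z_q$ are $2^j\Z_q$, $0\le j\le r$. The corresponding extremal channels deliver the $j$ least significant bits of the symbol and nothing else. These are the configurations of \cite{pb}. Without multipliers, Theorem~\ref{thm:code} gives the length $(2r/\eps)^{O(r^2)}$. With one odd multiplier per layer, the configurations and the form of the decoder stay the same, and the length is $(2r/\eps)^{O(1)}$.

\emph{Simple groups.} If $G$ is non-abelian and simple, there are only two levels, and $\Psi(W)^2=\min(H(W),I(W))$. Proposition~\ref{prop:two} becomes
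\[
H(W^{--})-H(W)\ge c\,\min\big(H(W),I(W)\big)
\]
with one constant $c>0$ for all such groups and all channels. Up to the value of $c$, this is the behavior of an erasure channel. Two steps are needed. If $Y$ is the left coset $XB$ of a subgroup $B$, then $X_1X_2^{-1}$ is conditionally uniform on a set $y_1By_2^{-1}$, so $H(W^-)=H(W)$ even when $B$ is not normal.

\emph{Permutations and matrices.} For the symmetric group of degree $m\ge5$ we have $a(G)\le2$. There are three levels: the virtual channel reveals nothing, the sign, or the whole permutation. The length is $(m/\eps)^{O(1)}$, although the alphabet has $m!$ letters. For $G=\mathrm{GL}_m(\mathbb F_s)$ with $m\ge3$, take $F=\mathrm{SL}_m(\mathbb F_s)$ and let $R$ be its center. Then $a(G)\le s^2$, and the exponent is $O(\log^2s)$ for every $m$.

\emph{Cyclic groups without multipliers.} Here Theorem~\ref{thm:struct}(a) has the right order. Let $X$ be uniform on an interval of length $\lfloor\sqrt q\rfloor$ in $\Z_q$, so that $k(X)\le1$. If $M$ has index at least $q^{1/4}$, then $h_M(X)\ge\frac14\log q-O(1)$. Otherwise $i_M(X)\ge\log|M|-H(X)\ge\frac14\log q$. Hence $\kappa\ge\frac18\log q-O(1)$.

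\section{Conclusion}
The speed of multilevel polarization can be bounded by one constant $\kappa$, which compares the growth of entropy under the transform with the distance to a normal subgroup. This constant is bounded for semisimple groups and their extensions of bounded size, and for all cyclic groups with multipliers. In these cases the block length is polynomial in the number of bits per symbol and in the inverse gap to capacity.

We have not determined the scaling exponents themselves. Our constants are large, those in Theorem~\ref{thm:struct}(a) depend on $C_0$, and the last example bounds only $\kappa$ from below, not the block length. We also do not know whether $a(G)$ can be replaced by the product of the orders of the abelian composition factors of $G$.

\section*{Appendix}
\emph{Proof of Lemma~\ref{lem:small}.} For abelian groups a statement of this type appears in \cite{gmt}. We need two facts.

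The first is that a channel whose rows are pairwise within total variation distance $\tau$ contracts the divergence $\KL$ between any two input distributions by a factor of at most $\tau$ \cite{coh}.

The second is that there is an absolute $\delta_0>0$ with the following property. If a variable $V$ on a group takes one value with probability $1-\delta\ge1-\delta_0$, and $V'$ is an independent copy, then
\begin{equation}\label{eq:atom}
H(VV'^{-1})\ge\tfrac32H(V).
\end{equation}
To see this, translate $V$ on the right so that this value is $1$, and assume $0<\delta\le1/4$. Then $H(V)=h_2(\delta)+\delta H_1$, where $h_2$ is the binary entropy and $H_1$ is the entropy of $V$ given $V\ne1$. Let $Z=VV'^{-1}$, and let $J$ record which of $V,V'$ equal $1$. We have $H(Z|J)\ge\delta(2-\delta)H_1$. The event $Z\ne1$ has probability between $2\delta(1-\delta)$ and $2\delta$, and $J$ determines it unless both $V$ and $V'$ differ from $1$. Hence $I(Z;J)\ge h_2(2\delta(1-\delta))-\delta^2$. The ratio of this bound to $h_2(\delta)$ tends to $2$ as $\delta\to0$, which proves \eqref{eq:atom}.

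Now let $\mu$ be the law of $X$, let $\mu t$ be the law of $Xt$, and put
\[
\rho(t)=\TV(\mu t,\mu),\qquad\xi=\sqrt{2k}.
\]
Then $\rho(st)\le\rho(s)+\rho(t)$ and $\rho(t^{-1})=\rho(t)$. Choose $k_0$ so that $k\le k_0$ implies $\xi\le1/16$ and $2\xi\le\delta_0$.

Fix $\lambda(x)=\theta(x)g$ and put $\alpha(t)=g^{-1}\theta(t)g$. The distance $d(X,\lambda X)\le k$ is the mean over $x\sim\mu$ of the divergence of $\mu(\lambda x)^{-1}$ from the average of these distributions. By Pinsker's inequality the mean total variation distance to the average is at most $\sqrt{k/2}$. For independent $X_1,X_2\sim\mu$ we have $(\lambda X_1)^{-1}\lambda X_2=\alpha(X_1^{-1}X_2)$, and so
\begin{equation}\label{eq:rho}
\E\,\rho\big(\alpha(X_1^{-1}X_2)\big)\le\xi .
\end{equation}

Given $t\in G$, couple $X_1,X_3\sim\mu$ so that $X_3=X_1t$ with probability $1-\rho(t)$, and let $X_2\sim\mu$ be independent of both. On that event
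\[
\rho(\alpha(t))\le\rho\big(\alpha(X_1^{-1}X_2)\big)+\rho\big(\alpha(X_2^{-1}X_3)\big).
\]
Hence $(1-\rho(t))\rho(\alpha(t))\le2\xi$. In particular, $\rho(t)\le1/2$ implies $\rho(\alpha(t))\le4\xi$ for every $\alpha$, including the identity. Since $8\xi\le1/2$, the set
\[
M=\{t:\rho(t)\le1/2\}=\{t:\rho(t)\le4\xi\}
\]
is a subgroup. It is invariant under every $\alpha$, so $M\in\cM$.

Let $Z=XX'^{-1}$, with $X'$ an independent copy of $X$. By \eqref{eq:rho}, two independent samples of $X$ lie in the same coset of $M$ with probability at least $1-2\xi$. So some coset has probability at least $1-2\xi$, and \eqref{eq:atom}, applied in $G/M$, gives
\[
h_M(Z)\ge\tfrac32h_M(X).
\]

Next, $i_M(Z)$ is the divergence of the law of $Z$ from its average over translations by $M$. It is a convex function of that law, so we may bound it by conditioning on the coset $c$ of $X'$. On $c$, the channel $x'\mapsto Xx'^{-1}$ has rows within distance $4\xi$ of each other. It maps the conditional law of $X'$ to the conditional law of $Z$, and it maps the uniform law on $c$ to the $M$-average of the latter. By the first fact, after averaging over $c$,
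\[
i_M(Z)\le4\xi\,i_M(X).
\]
Finally, by \eqref{eq:hi} and \eqref{eq:dM},
\begin{align*}
k\ge H(Z)-H(X)&\ge\tfrac12h_M(X)+(1-4\xi)\,i_M(X)\\
&\ge d(X,M).
\end{align*}
This proves the lemma. \hfill$\blacksquare$

\end{document}
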